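\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\du}{\,\mathrm{d}u}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Large oscillations of the argument: a short proof]{A short proof of large oscillations of the argument\\ of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chirre and Mahatab showed that, on the Riemann hypothesis, the function $S(t)=\frac1\pi\im\log\zeta(1/2+it)$ satisfies
$$
S(t)=\Omega_{\pm}\Bigg(\sqrt{\frac{\log t\log\log\log t}{\log\log t}}\Bigg).
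$$
We give a short, self-contained proof of their theorem. The resonator of Bondarenko and Seip is replaced by a product of short cosine sums, and its mean value estimates are replaced by the identity $(x-v)(x+v)=x^2-v^2$.
\end{abstract}

\maketitle

\section{Introduction}

The irregularities in the vertical distribution of the zeros of $\zeta(s)$ are measured by the function
$$
S(t)=\frac1\pi\im\log\zeta\Big(\frac12+it\Big).
$$
Here the logarithm is real at $2$ and is continued along the segments from $2$ to $2+it$ to $1/2+it$. At the ordinate of a zero, $S(t)$ is the mean of its one-sided limits. With the same convention, the number $N(t)$ of zeros with ordinate between $0$ and $t$ is
$$
N(t)=\frac{t}{2\pi}\log\frac{t}{2\pi e}+\frac78+S(t)+O\Big(\frac1t\Big);
$$
see \cite[Chapter IX]{tit}.

Suppose that the Riemann hypothesis (RH) holds. Then $S(t)\ll\log t/\log\log t$ by a theorem of Littlewood \cite{L}, and Carneiro, Chandee and Milinovich \cite{CCM} obtained this bound with the constant $1/4+o(1)$. The maximal order predicted by Farmer, Gonek and Hughes \cite{FGH} is much smaller, namely $\sqrt{\log t\log\log t}$. As for lower bounds, Montgomery \cite{M} proved in 1977 that $S(t)=\Omega_\pm(\sqrt{\log t/\log\log t})$. Bondarenko and Seip \cite{BS} gained a factor $\sqrt{\log\log\log t}$ for $|S(t)|$, and Chirre and Mahatab \cite[Theorem 1]{CM} obtained the same gain for each sign separately. Their result is as follows.

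\begin{theorem}\label{main}
Assume RH, and fix $0<\beta<1$. There is a constant $c>0$ such that, for either choice of sign and all sufficiently large $T$,
$$
\max_{T^\beta\le t\le T}\pm S(t)\ge c\,\sqrt{\frac{\log T\log\log\log T}{\log\log T}}.
$$
\end{theorem}

The proof in \cite{CM}, like its extensions in \cite{CM2} and \cite{Z}, rests on Bondarenko and Seip's version \cite{BS1,BS} of Soundararajan's resonance method \cite{S}. Most of the work lies in the estimates imported from there \cite[Lemmas 3, 4, 5 and 7]{BS}. One truncates the support of a multiplicative function, counts the integers that remain, and shows by large deviation bounds that they carry most of the mass. One then merges nearby integers, following Aistleitner \cite{A}, so that the mean square of the resonator can be bounded from above, and checks that the main term survives the merging.

The purpose of this paper is to prove Theorem \ref{main} without any of these steps. We quote only Chebyshev's estimate $p_m\asymp m\log m$ for the $m$-th prime and the two textbook estimates \eqref{classical} below. The proof gives $c=c_0\sqrt{1-\beta}$ with an absolute constant $c_0>0$.

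\subsection{Strategy outline}
In Section \ref{sec:conv} we show that a local average of $S$, and also a local average of $-S$, is close to $D(t)/2\pi$, where $D(t)=\sum a_n\cos(t\log n)$ has nonnegative coefficients. This reduction is due to Montgomery \cite{M} and Chirre and Mahatab \cite{CM}, and formulas of this type go back to Selberg (see \cite[Lemma 5]{T}). We include a proof, with a Gaussian kernel as in \cite{BS}.

The new part is the way in which $D$ is made large. We select disjoint blocks $B$ of primes. Let $X_B$ be the part of $D$ supported on $B$, let $v_B^2$ be the constant term of $X_B^2$, and put
$$
R=\prod_B\Big(1+\frac{X_B}{v_B}\Big),\qquad V=\sum_B v_B.
$$
Since $(X_B-v_B)(X_B+v_B)=X_B^2-v_B^2$ is a cosine sum with nonnegative coefficients, the function $(D-V)R^2$ has nonnegative coefficients too. Thus the mean of $D$, taken with the weight $R^2$ and a triangular cutoff, is at least $V$. No upper bound for the mean square of $R$ is required, so it does not matter how the frequencies of $R$ are spaced. It only remains to choose the blocks so that $V$ is large while $\max|R|$ is a small power of $T$.

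This argument borrows from three sources. The number of blocks that we take at the $j$-th scale is proportional to $1/j^2$. This distribution, which produces the factor $\sqrt{\log\log\log T}$, is that of Bondarenko and Seip \cite{BS1}. The idea of using positivity to dispense with spacing conditions is due to Aistleitner, Mahatab and Munsch \cite{AMM} (see also \cite{La}). Their argument needs completely multiplicative coefficients, and they noted that it did not seem to yield the known results on the critical line. Finally, a positive definite function of the form $(D-V)R^2$ is the standard device behind the linear programming bound for codes \cite{MRRW}, particularly in the treatment of Navon and Samorodnitsky \cite{NS}.

Throughout, $0<\beta<1$ is fixed, $T$ is sufficiently large in terms of $\beta$, all implied constants are absolute, and
$$
L=\log T,\qquad \ell=\log\log T.
$$

\section{A convolution formula}\label{sec:conv}

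Put $g(x)=e^{-x^2/\ell}$. From $(x-\ell/2)^2\ge0$ we get $g(x)\le e^{\ell/4-x}$, and therefore
\begin{equation}\label{trivial}
\sum_{n=2}^\infty\frac{g(\log n-h)}{\sqrt n}\le e^{\ell/4+h}\sum_{n=2}^\infty\frac1{n^{3/2}}\le 2L^{1/4}e^h\qquad(h\in\R).
\end{equation}
We also recall from \cite[Theorems 9.2 and 9.6(B)]{tit} that, for large $y$ and uniformly for $-1\le x\le2$,
\begin{equation}\label{classical}
N(y+1)-N(y)\ll\log y,\qquad
\log\zeta(x+iy)=\sum_{|\gamma-y|\le1}\log(x+iy-\rho)+O(\log y).
\end{equation}
Here $\rho$ runs over the non-trivial zeros, $\gamma=\im\rho$, and the logarithms in the sum have their principal values. As usual, $\Lambda$ denotes the von Mangoldt function.

\begin{lemma}\label{lem:conv}
Assume RH. For $T^\beta\le t\le T$ and $-\ell\le h\le\ell$,
$$
\sqrt{\frac{\ell}{4\pi}}\int_{-4}^{4}\log\zeta\Big(\frac12+i(t+u)\Big)e^{-\ell u^2/4+ihu}\du
=\sum_{n=2}^\infty\frac{\Lambda(n)\,g(\log n-h)}{(\log n)\,n^{1/2+it}}+O(1).
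$$
\end{lemma}

\begin{proof}
Write $s=\sigma+iu$, $F(s)=\log\zeta(1/2+it+s)$ and $k(s)=\sqrt{\ell/4\pi}\,e^{\ell s^2/4+hs}$. Completing the square gives $\int_\R k(1+iu)n^{-1-iu}\du=g(\log n-h)$. The Dirichlet series of $F$ converges absolutely on the line $\sigma=1$, so the sum in the lemma equals
$$
\frac1i\int_{1-i\infty}^{1+i\infty}F(s)k(s)\ds.
$$
By RH, $F$ is holomorphic for $0<\sigma\le1$, $|u|\le4$. In this region \eqref{classical} gives
\begin{equation}\label{majorant}
|F(s)|\ll L+\sum_{|\gamma-t|\le5}\log\frac{10}{|\sigma+i(t+u-\gamma)|},
\end{equation}
where the sum has $O(L)$ terms. The right-hand side is largest at $\sigma=0$, where it is still integrable in $u$. By Cauchy's theorem and dominated convergence, we may therefore move the part $|u|\le4$ of the path to $\sigma=0$. The segment $[-4i,4i]$ contributes the integral in the lemma.

On the rest of the path we have $|u|\ge4$ and $|k(s)|\le\sqrt\ell\,e^{\ell(5-u^2)/4}$. Hence $k\ll L^{-2}$ on the two horizontal segments, along which $|F|$ has integral $O(L)$ by \eqref{majorant}. On the two vertical rays $F$ is bounded and $|k|$ has integral $O(L^{-2})$. These four pieces contribute $O(1)$.
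\end{proof}

To control the sign, we follow \cite{M,CM} and multiply the kernel by a nonnegative trigonometric factor. Let
$$
K_\pm(u)=\sqrt{\frac{\ell}{4\pi}}\,e^{-\ell u^2/4}\big(1\mp\sin(\ell u)\big).
$$
Since the sine is odd and the Gaussian has total mass $1$,
\begin{equation}\label{mass}
K_\pm\ge0,\qquad 0<\int_{-4}^4K_\pm(u)\du\le1.
\end{equation}
Define
$$
D(t)=\sum_{n=2}^\infty a_n\cos(t\log n),\qquad
a_n=\frac{\Lambda(n)}{\sqrt n\,\log n}\big(g(\log n-\ell)-g(\log n+\ell)\big).
$$
As $|\log n-\ell|<\log n+\ell$, we have $a_n\ge0$, with strict inequality when $n$ is prime. By \eqref{trivial} with $h=\ell$,
\begin{equation}\label{Dbound}
|D(t)|\le\sum_{n=2}^\infty a_n\le2L^{5/4}.
\end{equation}

\begin{proposition}\label{prop:conv}
Assume RH. For $T^\beta\le t\le T$ and either choice of sign,
$$
\int_{-4}^4\pm S(t+u)\,K_\pm(u)\du=\frac{D(t)}{2\pi}+O\big(L^{1/4}\big).
$$
\end{proposition}

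\begin{proof}
Write $1\mp\sin(\ell u)=1\pm\frac i2(e^{i\ell u}-e^{-i\ell u})$ and apply Lemma \ref{lem:conv} to each of the three terms. The sum with $h=0$ is $O(L^{1/4})$ by \eqref{trivial}, so
$$
\int_{-4}^4\log\zeta\Big(\frac12+i(t+u)\Big)K_\pm(u)\du=\pm\frac i2\sum_{n=2}^\infty a_nn^{-it}+O\big(L^{1/4}\big).
$$
Now take imaginary parts.
\end{proof}

\section{The Resonator}

Set
$$
J=\lfloor\sqrt\ell\rfloor,\qquad H=\sum_{j=1}^J\frac1j,\qquad M=\bigg\lfloor\frac{(1-\beta)L}{4H}\bigg\rfloor,
$$
so that $H\asymp\log\ell$. For each $1\le j\le J$, consider the $2^jM$ primes $p_m$ with $2^jM<m\le2^{j+1}M$. From these primes form, in any way,
$$
\lfloor M/j^2\rfloor\ \text{ disjoint sets of }\ j^22^j\ \text{ primes each}.
$$
We call these sets the \emph{blocks} of level $j$. Blocks of different levels are also disjoint. For a block $B$, put
$$
X_B(t)=\sum_{p\in B}a_p\cos(t\log p),\qquad v_B=\bigg(\frac12\sum_{p\in B}a_p^2\bigg)^{1/2}>0.
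$$
With $B$ running over the blocks of all levels, define
$$
R(t)=\prod_B\bigg(1+\frac{X_B(t)}{v_B}\bigg),\qquad V=\sum_Bv_B.
$$
The function $R$ is real and even, and our resonator is $R(t)^2$.

\subsection{Estimates with the resonator}
We first show that both $R$ and $V$ are governed by the harmonic sum $H$.

\begin{proposition}\label{prop:size}
The following bounds hold:
\begin{enumerate}
\item[(i)] $R(t)^2\le T^{3(1-\beta)/4}$ for all real $t$;
\item[(ii)] $V\gg\sqrt{(1-\beta)L(\log\ell)/\ell}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $B$ has level $j$, the Cauchy--Schwarz inequality gives $|X_B|/v_B\le\sqrt{2|B|}\le j2^j\le4^j-1$. Hence
$$
R(t)^2\le\prod_{j=1}^J\big(16^{j}\big)^{M/j^2}=16^{MH}\le e^{3MH}\le T^{3(1-\beta)/4}.
$$

(ii) Let $p=p_m$ lie in a block $B$ of level $j$. Since $j\le\sqrt\ell$ and $\log M=\ell+O(\sqrt\ell)$, we have $\log m=\ell+O(\sqrt\ell)$. Chebyshev's estimate then gives $p\asymp2^jM\ell$ and $\log p=\ell+O(\sqrt\ell)$. Thus $g(\log p-\ell)\gg1$, whereas $g(\log p+\ell)\le g(\ell)=1/L$. It follows that $a_p^2\gg1/(2^jM\ell)$, and so $v_B\gg j/\sqrt{M\ell}$. As $M\ge J^2$, there are at least $M/(2j^2)$ blocks of level $j$. Therefore
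\[
V\gg\sum_{j=1}^J\frac M{j^2}\cdot\frac j{\sqrt{M\ell}}=H\sqrt{\frac M\ell}\gg\sqrt{\frac{(1-\beta)LH}{\ell}}\gg\sqrt{\frac{(1-\beta)L\log\ell}{\ell}}.\qedhere
\]
\end{proof}

The next lemma takes the place of the mean value estimates of \cite{BS}.

\begin{lemma}\label{lem:pos}
For every $Y>0$,
$$
\int_{-Y}^{Y}\Big(D(t)-\frac V2\Big)R(t)^2\Big(1-\frac{|t|}Y\Big)\dt\ge\frac{VY}2.
$$
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of functions $\sum_kc_k\cos(\lambda_kt)$ with $\lambda_k\in\R$, $c_k\ge0$ and $\sum_kc_k<\infty$. It contains the nonnegative constants and is closed under sums. It is also closed under products, because $2\cos x\cos y=\cos(x+y)+\cos(x-y)$. In particular, $R$ and $R^2-1$ belong to $\mathcal C$.

When $X_B^2$ is expanded, the diagonal terms add up to $v_B^2+\frac12\sum_{p\in B}a_p^2\cos(2t\log p)$, and the other terms lie in $\mathcal C$. So $X_B^2-v_B^2\in\mathcal C$, and hence
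$$
(X_B-v_B)R=\frac{X_B^2-v_B^2}{v_B}\prod_{B'\ne B}\Big(1+\frac{X_{B'}}{v_{B'}}\Big)\in\mathcal C.
$$
The blocks are disjoint and $a_n\ge0$, so $D-\sum_BX_B\in\mathcal C$ as well. Consequently
$$
(D-V)R=\Big(D-\sum_BX_B\Big)R+\sum_B(X_B-v_B)R\in\mathcal C,
$$
and therefore
$$
\Big(D-\frac V2\Big)R^2=\frac V2+f,\qquad\text{where}\quad f=(D-V)R^2+\frac V2\big(R^2-1\big)\in\mathcal C.
$$
Finally,
$$
\int_{-Y}^Y\cos(\lambda t)\Big(1-\frac{|t|}Y\Big)\dt=Y\bigg(\frac{\sin(\lambda Y/2)}{\lambda Y/2}\bigg)^2\ge0,
$$
with the value $Y$ at $\lambda=0$. Thus the constant $V/2$ contributes $VY/2$ to the integral in the lemma, and the contribution of $f$ is nonnegative.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent(i) \textbf{A large value of $D$.}
We claim that $D(t_0)>V/2$ for some $t_0\in[2T^\beta,T/2]$. Suppose not, and take $Y=T/2$ in Lemma \ref{lem:pos}. The integrand is even, so it can be positive only when $|t|<2T^\beta$. By \eqref{Dbound} and Proposition \ref{prop:size}(i),
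$$
\frac{VT}4\le4T^\beta\cdot2L^{5/4}\cdot T^{3(1-\beta)/4}=8L^{5/4}\,T^{1-(1-\beta)/4}.
$$
This is false for large $T$, since $V\ge1$ by Proposition \ref{prop:size}(ii). The claim follows.

\smallskip

\noindent(ii) \textbf{Large values of $\pm S$.}
Assume RH. By Proposition \ref{prop:size}(ii) we have $L^{1/4}=o(V)$, so Proposition \ref{prop:conv} gives, for either sign,
$$
\int_{-4}^4\pm S(t_0+u)\,K_\pm(u)\du\ge\frac V{4\pi}-O\big(L^{1/4}\big)>\frac V{20}.
$$
In view of \eqref{mass}, there are points $t_+$ and $t_-$ in $[t_0-4,t_0+4]\subset[T^\beta,T]$ such that $\pm S(t_\pm)>V/20$. Using Proposition \ref{prop:size}(ii) once more, we conclude that
$$
\pm S(t_\pm)\gg\sqrt{1-\beta}\,\sqrt{\frac{\log T\log\log\log T}{\log\log T}}.
$$
This proves the theorem. \qed

\end{document}
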